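\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\bF{\mathbb F} \newcommand\bP{\mathbb P} \newcommand\bE{\mathbb E}
\newcommand\mF{\mathcal F} \newcommand\mL{\mathcal L} \newcommand\mD{\mathcal D}
\newcommand\eps{\varepsilon}
\newcommand\beq{\begin{equation}} \newcommand\eeq{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\begin{document}
\title{An asymptotic formula for the number of MDS codes over small fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the number of $q$-ary MDS codes of length $n$ and any fixed rate is $q^{(2+o(1))n}$ for $n-1\le q\le \exp(n^c)$, where $c>0$ is an absolute constant. The exponent is the same as for generalized Reed--Solomon codes.
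\end{abstract}

\maketitle

\section{Introduction}

A linear code of length $n$ and dimension $k$ over $\bF_q$ is MDS if its minimum distance is $n-k+1$, that is, if every $k$ columns of a generator matrix are independent. We write $\gamma(k,n)$ for the number of such codes. Duality gives $\gamma(k,n)=\gamma(n-k,n)$, so it is enough to treat $k\le n/2$. Logarithms are natural throughout.

For $2\le k\le n/2$ and $n\le q+1$ we have
\beq\label{eq:trivial}
\gamma_{GRS}(k,n)=(q-1)^{n-1}(q-2)(q-3)\cdots(q-n+2)\ \le\ \gamma(k,n)\ \le\ q^{\delta},
\eeq
where $\delta=k(n-k)$. The right side counts systematic generator matrices. The left side is the number of generalized Reed--Solomon codes, found by Beelen, Glynn, H{\o}holdt and Kaipa \cite{BGHK}, and it equals $q^{(2+o(1))n}$ as $n\to\infty$. For codes of a fixed rate, one exponent in \eqref{eq:trivial} is linear in $n$ and the other is quadratic.

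Over very large fields the upper bound is close to the truth. For fixed $k$ and $n$,
\[ \gamma(k,n)=q^{\delta}-\Big(\tbinom nk-1\Big)q^{\delta-1}+a_2(k,n)\,q^{\delta-2}+O(q^{\delta-3}). \]
The second term is due to Ghorpade and Lachaud \cite{GL}, and $a_2(k,n)$ was determined by Kaipa \cite{Kaipa}. For arbitrary $k$ and $n$, choosing the columns of a systematic generator matrix one at a time gives
\beq\label{eq:large} \gamma(k,n)\ge 2^{-(n-k)}q^{\delta}\qquad\text{if } q\ge 2\tbinom{n-1}{k-1}. \eeq
Appuswamy et al.\ \cite{App} recently showed that $\gamma(k,n)/q^\delta$ tends to $0$ when $q/\binom nk$ does.

Over small fields, matching upper bounds have been obtained when $k$ is fixed, by the container method. The number of $n$-element sets in general position in $\bF_q^{k-1}$ is at most $\binom{(1+o(1))q}{n}$ when $n\ge q^{1-1/k}(\log q)^3$, by Chen, Liu, Nie and Zeng \cite{CLNZ}. For $k=3$, Nenadov \cite{Nen} proved this for $n\gg q^{1/2}(\log q)^{3/2}$, following \cite{RW,BR,CLNZ}. The balanced supersaturation theorems of Balogh and Luo \cite{BL} and of Chen, Nie, Yu and Zhang \cite{CNYZ}, again for fixed $k$, work down to the scale $q^{1/(k-1)}$ suggested by \eqref{eq:large}. These results do not determine the order of magnitude of $\log\gamma(k,n)$ for codes of positive rate, for instance when $k=n/2$ and $q$ is about $n^{3}$, and we know of no earlier result that does.

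We prove that the lower bound in \eqref{eq:trivial} has the correct exponent, uniformly in $k$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, as $q\to\infty$,
\[ \gamma(k,n)=q^{(2+o(1))n} \]
uniformly for all $k$ and $n$ with
\beq\label{eq:range} 3\le k\le n/2 \quad\text{and}\quad (\log q)^C\,q^{2/(k+1)}\le n\le q+1. \eeq
The upper bound also holds for $n>q+1$. If in addition to \eqref{eq:range} we have $k\le n/(\log q)^2$ and $n=o(q)$, then $\gamma(k,n)=e^{o(n)}\,\gamma_{GRS}(k,n)$.
\end{theorem}

When $k\ge\log q$ the factor $q^{2/(k+1)}$ is less than $8$. Taking $c=1/(2C)$ we get:

\begin{corollary}
There is an absolute constant $c>0$ with the following property. If $n\to\infty$, the rate $k/n$ stays bounded away from $0$ and $1$, and $n-1\le q\le\exp(n^c)$, then $\gamma(k,n)=q^{(2+o(1))n}$. In particular, for $2k-1\le q\le \exp(k^c)$, the number of $k\times k$ matrices over $\bF_q$ with no singular square submatrix is $q^{(4+o(1))k}$.
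\end{corollary}

The proof goes as follows. We replace codes by arcs, and aim to show that each additional point multiplies the number of arcs by at most $q^{1+o(1)}$. In Section \ref{sec:samples} we show that a short sequence of independent samples from a probability measure on projective space is unlikely to be an arc, unless the measure is concentrated on about $q$ points. This is a supersaturation statement of the kind used in \cite{CLNZ,BL,CNYZ}, but with losses that are only polynomial in the dimension. In Section \ref{sec:ext} we apply it to many low dimensional projections of a random arc and combine the results. This already gives $\gamma(k,n)\le q^{4n}$. The remaining loss comes from the possibility of changing a point by a short linear combination of other points of the arc, a change that a projection may not see. Section \ref{sec:proof} removes this loss.

\section{MDS codes as ordered arcs}\label{sec:arcs}

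Let $V$ be a $k$-dimensional vector space over $\bF_q$. A point is an element of $\bP(V)$, and $\langle\,\cdot\,\rangle$ denotes linear span. An \emph{arc} is a tuple of points in which any $k$ or fewer entries are independent. Let $a(k,n)$ be the number of arcs of length $n$. Counting generator matrices in two ways gives
\beq\label{eq:arcs} (q-1)^n\,a(k,n)=|GL_k(\bF_q)|\,\gamma(k,n). \eeq
A point or tuple \emph{extends} an arc $T$ if appending it to $T$ gives an arc. For a set of points $B$, we write $\pi_B$ for the projection to $\bP(V/\langle B\rangle)$.

\begin{fact}\label{fact:arcs} Let $T$ be an arc and let $B\subset T$ with $|B|\le k-1$.
\begin{enumerate}
\item The image of $T\setminus B$ under $\pi_B$ is an arc. In particular, if $k\ge2$, then $T$ has length at most $q+k-1$.
\item Suppose that each of $x=\langle v\rangle$ and $x'$ extends $T$, and that $x'\in\langle x,B\rangle$. Since $x'\notin\langle B\rangle$, we have $x'=\langle v+w\rangle$ for some $w\in\langle B\rangle$. Hence $x\in\langle x',B\rangle$ and $\pi_Bx=\pi_Bx'$.
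\end{enumerate}
\end{fact}

We write $H$ for Shannon entropy. Besides the chain rule and the fact that conditioning does not increase entropy, we use the following standard inequalities and their conditional forms. Part (1) is Shearer's inequality \cite{CGFS}.

\begin{fact}\label{fact:ent}
\begin{enumerate}
\item If each coordinate of a random vector $z$ belongs to at least $\theta p$ of the sets $Q_1,\dots,Q_p$, then $\sum_i H(z|_{Q_i})\ge\theta p\,H(z)$.
\item If each of $y_1,\dots,y_t$ has law $\mu$, and $(y_1,\dots,y_t)$ always lies in a set $E$, then $tH(\mu)-H(y_1,\dots,y_t)\ge-\log\mu^t(E)$.
\item Two independent copies of $y$ differ with probability at most $H(y)$.
\item If the most likely value of $y$ has probability $1-p$, then $H(y)\ge p$ and $H(y)\ge p\log(1/p)$.
\end{enumerate}
\end{fact}

We also need Janson's inequality \cite{Janson}. The weighted form below follows from the unweighted one by repeating sets and passing to a limit.

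\begin{fact}\label{fact:janson}
Let $\Gamma$ be a random subset of a finite set whose elements are included independently. Let $(A_i)$ be a finite family of nonempty subsets with weights $w_i\ge0$, and put
\[ m=\sum_i w_i\Pr(A_i\subset\Gamma),\qquad \Delta=\sum_{(i,j):\,A_i\cap A_j\ne\varnothing}w_iw_j\Pr(A_i\cup A_j\subset\Gamma), \]
where the terms $i=j$ are included. If $m>0$, the probability that $\Gamma$ contains no $A_i$ is at most $\exp(-m^2/(2\Delta))$.
\end{fact}

\section{Random samples from a measure on projective space}\label{sec:samples}

In this section $\dim V=s\ge3$, $0<\alpha\le1$, and
\beq\label{eq:MKD} M=(1+\alpha)(q+1),\qquad K=3s/\alpha,\qquad D=K^{44}. \eeq

\begin{definition}
A probability measure on $\bP(V)$ is \emph{$\alpha$-concentrated} if some set of at most $M$ points has measure at least $1-\alpha$.
\end{definition}

Our goal is Theorem \ref{thm:samples}. The two lemmas before it construct an evenly spread measure on long dependent tuples. A \emph{circuit} is a minimally dependent tuple of points. Given a probability measure $\lambda$ on $\bP(V)$, all densities are taken with respect to powers of $\lambda$. If $F$ is a symmetric function of $J$ points, $F_i$ denotes the function of $i$ points obtained by integrating out the other $J-i$.

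\begin{lemma}\label{lem:circuit}
Suppose $\lambda$ gives mass at most $1/M$ to each point and at most $\alpha/(8s)$ to each hyperplane. Then for some $3\le J\le s$ there is a symmetric probability density $F$, supported on circuits of length $J$, such that
\[ F_i\le K^{3i}\quad(0\le i<J),\qquad F\le MK^{3J}. \]
\end{lemma}

\begin{proof}
Sample $x_1,\dots,x_{s-1}$ independently from $\lambda$. They are linearly dependent with probability at most $\alpha/8$. If they are independent, let $\Pi$ be their span, let $W=\langle x_1,\dots,x_{s-2}\rangle$, and sample $y$ from $\lambda$ conditioned on $\Pi$.

There are $q+1$ hyperplanes through $W$. So the probability that the $x_i$ are independent and $\lambda(\Pi\setminus W)<(1+\alpha/2)/M$ is at most $(q+1)(1+\alpha/2)/M\le1-\alpha/4$. Thus, with probability at least $\alpha/8$, they are independent and $\lambda(\Pi\setminus W)\ge(1+\alpha/2)/M$. In that case the points of $\Pi$ other than the $x_i$ have mass at least $\alpha/(2M)$, while the $x_i$ have mass at most $(s-1)/M$. Hence $y$ differs from all the $x_i$ with conditional probability at least $\alpha/(2s)$.

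For $S\subset\{1,\dots,s-1\}$ let $E_S$ be the event that the $x_i$ are independent, $\lambda(\Pi)\ge1/M$, and $y$ forms a circuit with $(x_i)_{i\in S}$. These events are disjoint. By the previous paragraph and symmetry, there is $3\le J\le s$ with
\beq\label{eq:w} \tbinom{s-1}{J-1}\Pr(E_{\{1,\dots,J-1\}})\ge w:=\alpha^2/(16s^2). \eeq

For a circuit $z=(z_1,\dots,z_J)$ put $\Pi_z=\langle z,x_J,\dots,x_{s-1}\rangle$ and
\[ f(z)=\bE\left[\frac{\mathbf 1\{\Pi_z\text{ is a hyperplane and }\lambda(\Pi_z)\ge1/M\}}{\lambda(\Pi_z)}\right]. \]
Put $f=0$ on all other tuples. Then $f\le M$, and $f$ is symmetric because on circuits it depends only on the span. For $i<J$, the number $f_i(z_1,\dots,z_i)$ is the probability of $E_{\{1,\dots,J-1\}}$ given $x_1=z_1,\dots,x_i=z_i$. All the events $E_S$ with $|S|=J-1$ and $S\supset\{1,\dots,i\}$ have this same conditional probability. So $\binom{s-1-i}{J-1-i}f_i\le1$.

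Let $F=f/f_0$. By \eqref{eq:w}, for $1\le i<J$,
\[ F_i\le w^{-1}\tbinom{s-1}{J-1}\big/\tbinom{s-1-i}{J-1-i}\le s^i/w,\qquad F\le Ms^J/w. \]
Since $s/w\le K^3$, the lemma follows.
\end{proof}

If $J$ is small, the factor $M$ is too large for these circuits to appear in a short sample. We therefore join several of them in a chain.

\begin{lemma}\label{lem:chain}
Under the hypotheses of Lemma \ref{lem:circuit}, there are an integer $R$ with $(s+3)/2\le R\le s$ and a measure $\nu$ on dependent $R$-tuples with the following properties. Its total mass is between $1/2$ and $1$, its density is at most $MK^{21R}$, and for $1\le i<R$ its marginal on any $i$ positions has density at most $K^{21i}$.
\end{lemma}

\begin{proof}
Let $m=\lfloor(s-2)/(J-2)\rfloor$ and $R=m(J-2)+2$. Since $m(J-2)>(s-2)/2$, we have $(s+3)/2\le R\le s$. Sample a chain of $m$ circuits
\[ Z_l=(u_{l-1},z^l,u_l),\qquad 1\le l\le m, \]
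where $z^l$ is a $(J-2)$-tuple. Here $Z_1$ has density $F$, and each later $Z_l$ is drawn from $F$ conditioned on its first entry. Call $u_1,\dots,u_{m-1}$ the \emph{joints}. The $R$ positions which are not joints form a dependent tuple. Indeed each $Z_l$ satisfies a relation with all coefficients nonzero, and these relations can be scaled so that the joints cancel in their sum.

Each joint has density $F_1$. So with probability at least $1/2$, every joint $u$ satisfies $F_1(u)\ge1/(2s)$. Restrict to this event, and let $\nu$ be the resulting measure on the $R$ other positions. Its density is obtained by integrating out the joints in
\beq\label{eq:chain} \prod_{l=1}^mF(Z_l)\prod_{l=1}^{m-1}g(u_l),\qquad\text{where } g=\frac{\mathbf 1\{F_1\ge1/(2s)\}}{F_1}\le K^3. \eeq

Let $S$ be a nonempty subset of the $R$ positions, and first integrate out the other $R-|S|$. If $|S|<R$, choose a circuit $Z_{l_0}$ containing one of these other positions. If $|S|=R$, choose any $Z_{l_0}$. Let $i_0$ be the number of positions of $S$ in $Z_{l_0}$. The factor coming from $Z_{l_0}$, multiplied by the factors $g$ of its joints, is at most $K^{3(i_0+4)}$ in the first case and $MK^{3(i_0+4)}$ in the second. Replace this product by its bound.

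Now treat the remaining circuits in order of their distance from $Z_{l_0}$. When we reach $Z_l$, its joint nearer to $Z_{l_0}$ occurs in no other factor, and we integrate it out. Suppose $Z_l$ has $i$ positions in $S$. Together with the factor $g$ of its other joint we obtain $F_{i+1}\,g$ with $i+1<J$. If $Z_l$ is at an end of the chain we obtain $F_i$ with $i<J$. In both cases the result is at most $1$ if $i=0$, and at most $K^{3(i+2)}\le K^{9i}$ otherwise. Replace it by this bound and continue.

The marginal density on $S$ is therefore at most $K^{9|S|+12}\le K^{21|S|}$, with an extra factor $M$ if $|S|=R$.
\end{proof}

\begin{theorem}\label{thm:samples}
Let $\mu$ be a probability measure on $\bP(V)$ which is not $\alpha$-concentrated, and let $t$ be an integer with $Dq^{2/(s+1)}\le t\le q$. Then $t$ independent samples from $\mu$ form an arc with probability at most $e^{-t/D}$.
\end{theorem}

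\begin{proof}
We have $\sum_x\min\{\mu(x),\alpha/M\}\ge\alpha$. Otherwise the points with $\mu(x)\ge\alpha/M$ would be fewer than $M$, and the rest would have measure less than $\alpha$. Normalizing $\min\{\mu,\alpha/M\}$ therefore gives a probability measure $\lambda$ with $\lambda(x)\le1/M$ and $\alpha\lambda(x)\le\mu(x)$ for all $x$.

Let $\tau=\alpha t/2$, and let $p^*$ be the probability that a Poisson process with intensity $\tau\lambda$ forms an arc, its points being listed with multiplicity. This process can be obtained by thinning a sample from $\mu$ whose length is Poisson with mean $t/2$. That length is at most $t$ with probability at least $1/2$. So the probability in the theorem is at most $2p^*$. As $t\ge D$, it suffices to prove $p^*\le e^{-2t/D}$.

Suppose some hyperplane has $\lambda$-measure more than $\alpha/(8s)$. The number of points of the process in it is Poisson with mean at least $t/K^2$, and an arc has fewer than $s$ points in it. Hence $p^*\le2^s\exp(-t/(2K^2))\le e^{-2t/D}$.

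Otherwise take $\nu$ from Lemma \ref{lem:chain}. Since $R\ge3$ and $M\ge t\ge K^{44}$, the tuples with a repeated point have mass at most $\binom s2K^{42}/M\le1/4$. Discard them. The set $\Gamma$ of points of the process contains each $x$ independently with probability $p(x)=1-e^{-\tau\lambda(x)}\ge\tau\lambda(x)/2$. For a set $Q$ of points write $p(Q)=\prod_{x\in Q}p(x)$.

Apply Fact \ref{fact:janson} to the underlying sets of the remaining tuples $y$, with weights $\nu(y)/p(y)$. Then $m\ge1/4$. Put $\zeta=2s^2K^{21}/\tau$, so that $\zeta\le K^{23}/t\le K^{-21}q^{-2/(s+1)}$. A tuple has at most $s^i$ subsets of size $i$, and each can be placed in another tuple in at most $s^i$ ways. Hence
\[ \Delta\le\sum_y\nu(y)\sum_{\varnothing\ne Q\subset y}\frac{\nu\{y':y'\supset Q\}}{p(Q)}\le\sum_{i=1}^{R-1}\zeta^i+M\zeta^R\le3\zeta. \]
The last step uses $R-1\ge(s+1)/2$ and $M\le3q$. An arc contains none of the sets $y$, so $p^*\le\exp(-1/(96\zeta))\le e^{-2t/D}$.
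\end{proof}

\section{Extensions of a fixed arc}\label{sec:ext}

In this section $\dim V=k\ge3$, and $T$ is a fixed arc of length $N\ge k$. The results needed later are Theorem \ref{thm:list} and Corollary \ref{cor:count}. We begin by showing that a random projection rarely identifies two points unless they differ by a short combination of points of $T$.

Let each of $x,x'$ extend $T$, let $B\subset T$, and let $r\ge0$ be real. We call the pair $(x,x')$ \emph{$r$-long for $B$} if $x'\in\langle x,B\rangle$, but $x'\notin\langle x,S\rangle$ for all $S\subset B$ with $|S|\le r$.

\begin{lemma}\label{lem:long}
Let $1\le s\le k$ and let $B$ be a uniformly random $(k-s)$-subset of $T$. A given pair $(x,x')$ is $r$-long for $B$ with probability at most $\exp(-r(s-1)/(k-1))$.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the family of sets $S\subset T$ with $|S|\le k-1$ which are minimal subject to $x'\in\langle x,S\rangle$. Let $B'$ be a uniformly random $(k-1)$-subset of $T$. Since $B'\cup\{x\}$ is a basis, $B'$ contains exactly one member of $\mathcal S$. So $\sum_{S\in\mathcal S}\Pr(S\subset B')=1$. For every $S$,
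\[ \Pr(S\subset B)\le\Big(\frac{k-s}{k-1}\Big)^{|S|}\Pr(S\subset B'). \]
Summing over the $S\in\mathcal S$ with $|S|>r$ gives the result.
\end{proof}

The next lemma is a Loomis--Whitney inequality for the dependent set of directions $T$. It holds because short combinations of points of $T$ behave as if $T$ were independent. The walk in the proof is in the spirit of the path counting of Katz and Tao \cite{KT}.

\begin{lemma}\label{lem:walk}
Let $G$ be a nonempty set of points, each of which extends $T$. Let $0<\theta<1$, and let $B_1,\dots,B_p$ be subsets of $T$ of size at most $k-1$ such that each point of $T$ lies outside at least $\theta p$ of them. Let $\ell\ge2$ be an integer and let $0\le 2\ell\rho\le k-1$. Suppose that for each $i$:
\begin{enumerate}
\item $|\pi_{B_i}G|\le M$;
\item if $x,x'\in G$ and $\pi_{B_i}x=\pi_{B_i}x'$, then $x'\in\langle x,S\rangle$ for some $S\subset B_i$ with $|S|\le\rho$.
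\end{enumerate}
Then $(\theta-\theta^\ell)\log|G|\le\log M$.
\end{lemma}

\begin{proof}
Write $\pi_i=\pi_{B_i}$. We define a walk $x_0,\dots,x_\ell$ in $G$. The point $x_0$ is uniform. The point $x_{j+1}$ is uniform among the points of $G$ with the same image as $x_j$ under $\pi_{i(j)}$, where $i(j)$ is a deterministic index chosen below. Every $x_j$ is then uniform on $G$. Put $h_j=H(x_j\mid x_0)$.

Fix a spanning vector $e(x)$ for each point $x$. By (2) and Fact \ref{fact:arcs}, the point $x_j$ is spanned by $e(x_0)+\sum_{t\in T}z_j(t)e(t)$ for some $z_j\in\bF_q^T$ of Hamming weight at most $j\rho$. A point has at most one such representation of weight at most $\ell\rho$. Indeed, two of them would give a nontrivial relation between $x_0$ and at most $k-1$ points of $T$. Thus $h_j=H(z_j\mid x_0)$.

Let $j<\ell$ and fix $x_0$. Suppose two possible values $x,x'$ of $x_j$, represented by $z,z'$, have the same image under $\pi_i$. By (2), the point $x'$ is also represented by $z+w$, with $w$ supported in $B_i$ and of weight at most $\rho$. By uniqueness $z'=z+w$. So $x_0$ and $\pi_ix_j$ determine the restriction of $z_j$ to $T\setminus B_i$. By Shearer's inequality we can choose $i=i(j)$ with $H(\pi_ix_j\mid x_0)\ge\theta h_j$. Then
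\[ h_{j+1}=H(\pi_ix_j\mid x_0)+H(x_{j+1}\mid\pi_ix_{j+1})\ge\theta h_j+\log|G|-\log M. \]
Since $h_0=0$, we get $\log|G|\ge h_\ell\ge\frac{1-\theta^\ell}{1-\theta}(\log|G|-\log M)$. Rearranging gives the result.
\end{proof}

A random tuple is \emph{exchangeable} if its law is invariant under permutations of its entries. In the next proof we make a block of entries nearly independent by conditioning on earlier ones. This is a known device; see for example \cite{RT,GK}.

\begin{theorem}\label{thm:list}
There is an absolute constant $C_0$ with the following property. Let $N\ge3k/2$, $0<\eps\le1/12$ and
\[ u\ge u_0:=(\eps^{-1}\log q)^{C_0}\,q^{2/(k+1)}. \]
Let $(x_1,\dots,x_u)$ be an exchangeable random tuple which always extends $T$. Then there is a set of points $\mL$, depending only on $x_1,\dots,x_{u-1}$, such that
\[ |\mL|\le q^{N/(N-k)+\eps}\qquad\text{and}\qquad\Pr(x_u\notin\mL)\le\eps. \]
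\end{theorem}

\begin{proof}
It suffices to prove both conclusions with $O(\eps)$ in place of $\eps$, since we can then rescale $\eps$ and enlarge $C_0$. By Fact \ref{fact:arcs} we have $q\ge u\ge1/\eps$. Put
\[ \alpha=\eps^2,\quad M=(1+\alpha)(q+1),\quad p=\lceil1/\eps\rceil,\quad \ell=p^2+1,\quad r=\frac{k-1}{4\ell}, \]
\[ s=\min\{k,\ 1+\lceil4\ell\log(M/\alpha^2)\rceil\},\qquad t=\lceil Dq^{2/(s+1)}\rceil, \]
with $D$ as in \eqref{eq:MKD}. The numbers $s$ and $D$ are bounded by fixed powers of $\eps^{-1}\log q$, and $q^{2/(s+1)}\le2q^{2/(k+1)}$. So for large enough $C_0$ we have
\beq\label{eq:u} u\ge4\alpha^{-1}tDs\log q. \eeq
In particular $t\le q$.

Let $B$ be a uniformly random $(k-s)$-subset of $T$, independent of the $x_i$. For $0\le j<u$ let
\[ h_j=H(\pi_Bx_{j+1}\mid B,x_1,\dots,x_j). \]
These numbers lie in $[0,s\log q]$, and they are nonincreasing by exchangeability. By \eqref{eq:u} there is $j$ with $j+t<u$ and $h_j-h_{j+t}\le\alpha/D$. Let $\mu$ be the conditional law of $x_u$ given $x_1,\dots,x_j$.

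Given $B$ and $x_1,\dots,x_j$, the points $y_i=\pi_Bx_{j+i}$ for $1\le i\le t$ form an arc in a space of vector dimension $s$, and each has law $\pi_B\mu$. The chain rule gives
\[ th_j-H(y_1,\dots,y_t\mid B,x_1,\dots,x_j)\le t(h_j-h_{j+t})\le\alpha t/D. \]
By Fact \ref{fact:ent}(2) and Theorem \ref{thm:samples}, the left side is at least $t/D$ times the probability that $\pi_B\mu$ is not $\alpha$-concentrated. So that probability is at most $\alpha$.

For each $\mu$ and $B$ we now define a subset $G_B$ of the support of $\mu$. If $\pi_B\mu$ is not $\alpha$-concentrated, let $G_B=\varnothing$. Otherwise choose at most $M$ fibres of $\pi_B$, each of measure at least $\alpha/M$, with total measure at least $1-2\alpha$. By averaging, each chosen fibre $\Phi$ contains a point $x_\Phi$ of the support with
\[ \mu\{x\in\Phi:(x_\Phi,x)\text{ is $r$-long for }B\}\le\frac M\alpha\,(\mu\times\mu)\{\text{$r$-long pairs in }\Phi\times\Phi\}. \]
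Let $G_B$ consist of the points $x$ of the support which lie in a chosen fibre $\Phi$ and for which $(x_\Phi,x)$ is not $r$-long.

If $s=k$ there are no $r$-long pairs. If $s<k$, Lemma \ref{lem:long} shows that each pair is $r$-long with probability at most $\alpha^2/M$. Averaging over $\mu$ and $B$ therefore gives
\beq\label{eq:GB} \bE\,[1-\mu(G_B)]\le4\alpha. \eeq
Also $|\pi_BG_B|\le M$. By Fact \ref{fact:arcs}(2), two points $x,x'$ of $G_B$ in the same fibre satisfy $x'\in\langle x,S\rangle$ for some $S\subset B$ with $|S|\le2r$.

Arrange $T$ on a circle. Let $B_1,\dots,B_p$ be consecutive intervals of $k-s$ points, going around the circle as often as needed. Each point of $T$ lies in at most $pk/N+1$ of them. So it lies outside at least $\theta p$ of them, where $\theta=1-k/N-\eps\ge1/4$. For each $\mu$, choose the arrangement for which $\mL=\bigcap_iG_{B_i}$ has the largest measure. In a random arrangement each $B_i$ is uniformly distributed, so \eqref{eq:GB} gives $\Pr(x_u\notin\mL)\le4p\alpha=O(\eps)$.

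Finally, if $\mL$ is nonempty, apply Lemma \ref{lem:walk} with $\rho=2r$. Since $\theta^{\ell-1}\le e^{-1/\eps}\le\eps$, it gives
\[ \log|\mL|\le\frac{\log M}{\theta(1-\eps)}\le\Big(\frac N{N-k}+O(\eps)\Big)\log q. \qedhere \]
\end{proof}

\begin{corollary}\label{cor:count}
Let $N$, $\eps$ and $u_0$ be as in Theorem \ref{thm:list}, and let $u\ge u_0/\eps$. If $G$ is a set of at most $q^A$ points, then the number of tuples in $G^u$ which extend $T$ is at most
\[ 2^u\,q^{u\left(N/(N-k)+(2A+1)\eps\right)}. \]
\end{corollary}

\begin{proof}
We may assume that such tuples exist. Let $(x_1,\dots,x_u)$ be a uniformly random one. For the at most $\eps u$ indices $j<u_0$ we use $H(x_j)\le A\log q$. For $j\ge u_0$, Theorem \ref{thm:list} applied to $(x_1,\dots,x_j)$ gives
\[ H(x_j\mid x_1,\dots,x_{j-1})\le\log2+\big(N/(N-k)+\eps\big)\log q+\eps A\log q. \]
Now sum over $j$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

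From now on $q$ is large and $L=\log q$. We call a pair $(k,n)$ \emph{admissible} if
\[ 3\le k\le n/2\qquad\text{and}\qquad n\ge L^{6C_0+7}q^{2/(k+1)}. \]
We will often use that $q^{2/(k+1)}<8$ for $k\ge L$. We start with a bound that is sharp at low rates.

\begin{proposition}\label{prop:first}
If $(k,n)$ is admissible, then
\[ \log\gamma(k,n)\le\big(2n+2k+k\log(n/k)\big)\log q+O(n/L). \]
In particular $\gamma(k,n)\le q^{4n}$.
\end{proposition}

\begin{proof}
Let $3\le k'\le m/2$ and $m\ge L^{3C_0+2}q^{2/(k'+1)}$. We claim that
\beq\label{eq:step} a(k',m)\le q^{1+k'/(m-k')+O(L^{-2})}\,a(k',m-1). \eeq
We may assume $a(k',m)>0$. Let $\eps=L^{-2}$ and $u=\lceil\eps m\rceil$. Take a uniformly random arc of length $m$, condition on its first $N=m-u$ points, and apply Theorem \ref{thm:list} to the other $u$. It follows that $(1-\eps)\,a(k',m)\le q^{N/(N-k')+\eps}a(k',m-1)$, which gives \eqref{eq:step}.

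Let $k_m=\min\{k,\lfloor m/2\rfloor\}$ and $m_0=\lceil8L^{3C_0+2}q^{2/(k+1)}\rceil$. For $m_0<m\le n$ we have $k_m=k$ or $k_m\ge L$, so \eqref{eq:step} applies with $k'=k_m$. Moreover $\gamma(k_m,m-1)=\gamma(k_{m-1},m-1)$, either trivially or by duality. By \eqref{eq:arcs},
\[ \gamma(k_m,m)\le q^{2+k_m/(m-k_m)+O(L^{-2})}\,\gamma(k_{m-1},m-1). \]
We multiply these inequalities. The sum of the numbers $k_m/(m-k_m)$ is at most $2k+k\log(n/k)$. The initial term satisfies $\log\gamma(k_{m_0},m_0)\le k_{m_0}m_0L\le n/L$. To see the last inequality, use $k_{m_0}\le k$ if $k\le L$, and $k_{m_0}\le m_0=O(L^{3C_0+2})$ if $k>L$.
\end{proof}

It remains to remove the term $k'/(m-k')$ from \eqref{eq:step}. Suppose each point of a random arc had many more than $q$ possible positions. A low dimensional projection sees only about $q$ of them. We show that the hidden parts of different points lie in essentially different coordinates, so that they cannot cancel in a linear combination. Consequently two possible positions of one point can differ by a combination of only boundedly many other points. But then a suitable projection sees almost everything, which is a contradiction.

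\begin{proposition}\label{prop:sharp}
Fix $0<\eta<1$. If $q$ is large in terms of $\eta$ and $(k,n)$ is admissible, then
\[ a(k,n)\le q^{(1+\eta)v}\,a(k,n-v) \]
holds for at least one of $v=1$ and $v=\lfloor n^{1/3}\rfloor$.
\end{proposition}

\begin{proof}
Put $u=\lfloor n^{1/3}\rfloor$ and suppose on the contrary that
\beq\label{eq:contra} a(k,n)>q^{1+\eta}a(k,n-1)\qquad\text{and}\qquad a(k,n)>q^{(1+\eta)u}a(k,n-u). \eeq
By \eqref{eq:step} we have $k\ge\eta n/3$. Define constants
\[ \eps=\eta^2/100,\qquad A=300/\eps^2,\qquad r=\lceil3(2A+3)/\eta\rceil, \]
and let $d=\lfloor\eps n\rfloor$. In this proof implied constants may depend on $\eta$.

Let $(x_1,\dots,x_n)$ be a uniformly random arc. Split $\{1,\dots,n\}$ into consecutive intervals $T,Y,X$ with
\[ |T|=k+2d,\qquad|Y|=k-3d,\qquad|X|=n-2k+d\ge d. \]
For a set $S$ of indices we write $x_S=(x_i)_{i\in S}$, and $\pi_S$ for the projection from these points.

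\medskip\noindent\emph{Step 1. Most coordinates of a point are predictable.}
The tuple $(x_1,\dots,x_{k+1})$ is uniform over $|PGL_k(\bF_q)|$ possibilities. By \eqref{eq:arcs} and Proposition \ref{prop:first}, the other points have conditional entropy at most $4nL$ given these. The numbers $H(x_{j+1}\mid x_1,\dots,x_j)$ are nonincreasing, so
\beq\label{eq:H} H(x_i\mid x_T)\le\frac{4nL}{2d}\le\frac{3L}{\eps}\qquad(i\notin T). \eeq
The conditional law of $x_i$ given $x_T$ is the same for all $i\notin T$. Let $G=G(x_T)$ be the set of points to which it gives mass at least $q^{-A}$. Then $|G|\le q^A$, and by \eqref{eq:H} and Markov's inequality $\Pr(x_i\notin G)\le\eps/100$.

Fix $B\subset F\subset T$ with $|B|=k-3d$ and $|F|=k$, and fix $f_0\in F\setminus B$. Fix a spanning vector $e(x)$ for every point $x$, and use coordinates in the basis $(e(x_f))_{f\in F}$. For $i\in Y$, let $v_i$ be the vector spanning $x_i$ whose $f_0$-coordinate is $1$. Write $v_i=(z_i,\varphi_i)$ with $z_i\in\bF_q^B$ and $\varphi_i\in\bF_q^{F\setminus B}$. Given $x_T$, the vector $\varphi_i$ and the point $\pi_Bx_i$ determine each other.

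By symmetry, the entropy given $x_T$ of a set of coordinates of $v_i$ indexed by $F\setminus\{f_0\}$ depends only on the size of the set. Its increments are nonincreasing, so the $3d$-th increment is at most $H(x_i\mid x_T)/(3d)$. Therefore
\beq\label{eq:pin} \sum_{b\in B}H\big(z_i(b)\mid x_T,\varphi_i\big)\le\frac k{3d}\,H(x_i\mid x_T)=O(L). \eeq

Let $\bar z_i(b)$ be a most likely value of $z_i(b)$ given $(x_T,\varphi_i)$, and let $1-p_i(b)$ be its conditional probability. Put
\[ J_i=\{b\in B:p_i(b)\ge1/L\},\qquad U_i=\{b\in B\setminus J_i:z_i(b)\ne\bar z_i(b)\}. \]
Note that $\bar z_i$ and $J_i$ are determined by $x_T$ and $\varphi_i$. By \eqref{eq:pin} and Fact \ref{fact:ent}(4), we have $\bE|J_i|=O(L^2)$ and $\bE|U_i|=O(L/\log L)$. Call $i\in Y$ \emph{regular} if
\[ x_i\in G,\qquad|J_i|\le L^3,\qquad|U_i|\le L/\sqrt{\log L}. \]
An index fails to be regular with probability at most $\eps/100+o(1)$. Since $|Y|\le n/2$,
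\beq\label{eq:irreg} \Pr(\text{more than $d/2$ indices are not regular})\le1/100+o(1). \eeq

\medskip\noindent\emph{Step 2. The sets $J_i$ are essentially different.}
Let $\kappa_i=(\varphi_i,z_i|_{B\setminus J_i})$. For $i\in Y$, let $\mF_i$ denote the following data: $x_T$, all $\kappa_j$ with $j\in Y$, and all $x_j$ with $j\in Y$ and $j<i$.

Given $\mF_i$ and a set $Q\subset B$, call $\zeta\in\bF_q^Q$ \emph{likely} if $\Pr(z_i|_Q=\zeta\mid\mF_i)\ge q^{-\eta/3}$. For each $Q$ there are at most $q^{\eta/3}$ likely vectors, and every restriction of a likely vector is likely.

Call $i$ \emph{covered} if there is a set $R\subset Y\setminus\{i\}$ with $|R|\le r$ and $|J_j|\le L^3$ for all $j\in R$, such that $z_i|_{B\setminus J_R}$ is likely. Here $J_R=\bigcup_{j\in R}J_j$. Call $i$ \emph{good} if it is regular and not covered. The set $Y_g$ of good indices is determined by $x_{T\cup Y}$. We claim that
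\beq\label{eq:cov} \Pr(\text{at least $d/2$ indices are regular and covered})=o(1). \eeq

Consider an arc in this event, and choose a set $R=R_i$ as above for each of its covered indices. Consider triples $(I,Y',W_0)$ with
\[ I\subset Y,\ |I|=u;\qquad Y'\subset Y\setminus I,\ |Y'|=\lfloor d/L^3\rfloor;\qquad W_0\subset B,\ |W_0|=d. \]
Say that a triple \emph{suits} the arc if every $i\in I$ is regular and covered, with $R_i\subset Y'$ and $U_i\subset W_0$.

Choose a triple uniformly at random. With probability at least $(\eps/4)^u$, all indices in $I$ are regular and covered. Given this, the expected number of pairs $i,j\in I$ with $j\in R_i$ is $O(u^2/d)=o(1)$. Given such an $I$ with no such pair, the required inclusions hold with probability at least
\[ \big(\eps/(2L^3)\big)^{ru}\,(\eps/2)^{uL/\sqrt{\log L}}. \]
So a fraction $q^{-o(u)}$ of all triples suit the arc.

Next we count the arcs suited by a fixed triple. There are at most $a(k,n-u)$ choices for the points with indices outside $I$. They determine $G$ and the set
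\[ W=W_0\cup\bigcup\{J_j: j\in Y',\ |J_j|\le L^3\}, \]
which has at most $2d$ elements. Project from $B\setminus W$. The quotient has dimension between $3d$ and $5d$, and the points with indices outside $I\cup(B\setminus W)$ give an arc of length at least $n/3$ in it. The tuple $(\pi_{B\setminus W}x_i)_{i\in I}$ extends this arc, and its entries lie in $\pi_{B\setminus W}G$. Since $u\ge8L^{2C_0+1}$, Corollary \ref{cor:count} applies with parameter $1/L$. It leaves at most
\[ q^{(1+20\eps+o(1))u}\le q^{(1+\eta/3)u} \]
choices for this tuple.

The tuple determines $\varphi_i$ and $z_i|_W$ for $i\in I$. Since $z_i$ agrees with $\bar z_i$ outside $J_i\cup U_i$, and $U_i\subset W$, it also determines $\kappa_i$. Thus all the $\kappa_j$ are known. Now go through $I$ in increasing order. When we reach $i$, we know $\mF_i$. The vector $z_i|_{B\setminus W}$ is likely, because $J_{R_i}\subset W$. So there are at most $q^{\eta/3}$ choices for $x_i$.

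By \eqref{eq:contra}, a fixed triple therefore suits at most
\[ q^{(1+2\eta/3)u}a(k,n-u)\le q^{-\eta u/3}a(k,n) \]
arcs. Hence the probability in \eqref{eq:cov} is at most $q^{-\eta u/3+o(u)}$, which proves the claim.

\medskip\noindent\emph{Step 3. Combinations of many good points avoid the secants of $G$.}
Let $\mD$ be the set of vectors lying in $\langle x,x'\rangle$ for some $x,x'\in G$. It is determined by $x_T$, and $|\mD|\le q^{2A+2}$. We claim that with probability at least $1-1/q$, no $w\in\mD$ has the form
\beq\label{eq:comb} w=\sum_{i\in S}c_iv_i,\qquad S\subset Y_g,\quad r\le|S|\le d,\quad\text{all } c_i\ne0. \eeq

Condition on $x_T$ and on all the $\kappa_j$, and fix $w\in\mD$. By Fact \ref{fact:arcs}(1), any $3d$ of the vectors $\varphi_i$ are independent. So there is at most one choice of a set $S\subset Y$ with $|S|\le d$ and of nonzero $c_i$ such that $\sum_{i\in S}c_i\varphi_i=w|_{F\setminus B}$. We may assume that this choice exists, that $|S|\ge r$, and that $|J_j|\le L^3$ for all $j\in S$, since otherwise \eqref{eq:comb} is impossible.

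Let $i$ be one of the $r$ largest elements of $S$, and let $R=\{j\in S:j>i\}$. The data $\mF_i$ determine $z_j$ for $j\in S$ with $j<i$, and they determine $z_j|_{B\setminus J_R}$ for $j\in R$. So \eqref{eq:comb} forces $z_i|_{B\setminus J_R}$ to equal a vector $\zeta_i$ determined by $\mF_i$. It also requires $i$ to be good, and then $\zeta_i$ is not likely.

Let $E_i$ be the event that $z_i|_{B\setminus J_R}=\zeta_i$ and $\zeta_i$ is not likely. Then $\Pr(E_i\mid\mF_i)\le q^{-\eta/3}$, and $E_i$ is determined by $\mF_j$ for every $j>i$. So all $r$ events occur with probability at most $q^{-r\eta/3}\le q^{-2A-3}$. Summing over $w\in\mD$ proves the claim.

\medskip\noindent\emph{Step 4. A projection recovers the last point.}
Let $x=x_n$. Given $x_{T\cup Y}$, for each possible value $y$ of $\pi_{Y_g}x$ sample a point $\xi(y)$ from the conditional law of $x$ given $x_{T\cup Y}$ and $\pi_{Y_g}x=y$. Do this independently of $x_X$, and put $x'=\xi(\pi_{Y_g}x)$. Then $x$ and $x'$ are conditionally independent and identically distributed given $x_{T\cup Y}$ and $\pi_{Y_g}x$.

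Now use coordinates in a basis $(e(x_f))_{f\in F'}$, where $F'$ is a fixed $k$-set with $Y\subset F'\subset T\cup Y$. Let $v,v'$ span $x,x'$, normalized so that a fixed coordinate outside $Y$ equals $1$. The set $S$ of coordinates in which $v$ and $v'$ differ is contained in $Y_g$. The projection $\pi_{Y_g}x$ determines $\pi_Yx$. So Fact \ref{fact:ent}(3) and the argument for \eqref{eq:pin} give
\[ \bE|S|\le\sum_{i\in Y}H\big(v(i)\mid x_{T\cup Y},\pi_Yx\big)\le\frac k{3d}\,H(x\mid x_{T\cup Y})=O(L). \]
Thus $|S|\le d$ with probability $1-o(1)$. With probability at least $1-\eps/50$, both $x$ and $x'$ lie in $G$, and then $v-v'\in\mD$. The vector $v-v'$ is a combination of the $v_i$, $i\in S$, with nonzero coefficients. Combining Step 3 with \eqref{eq:irreg} and \eqref{eq:cov}, we find that
\beq\label{eq:event} |Y\setminus Y_g|\le d\qquad\text{and}\qquad|S|<r \eeq
with probability at least $1/2$.

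Let $W_1$ be a uniformly random $d$-subset of $Y$, independent of everything else. Let $W=W_1\cup(Y\setminus Y_g)$ if $|Y\setminus Y_g|\le d$, and $W=W_1$ otherwise. With probability at least $c_1=\frac12(\eps/2)^r$, both \eqref{eq:event} and $S\subset W_1$ hold.

On this event $x$ can be recovered from $\pi_{Y\setminus W}x$. This projection gives the coordinates of $v$ outside $Y\setminus W$. Since $Y\setminus W\subset Y_g$, it also gives $\pi_{Y_g}x$ and hence $x'$, and $v$ agrees with $v'$ on $Y\setminus W$. So there is a map $\Psi$, depending only on $x_{T\cup Y}$, $\xi$ and $W_1$, with
\[ \Pr\big(x=\Psi(\pi_{Y\setminus W}x)\big)\ge c_1. \]

Condition on $x_{T\cup Y}$ and $W_1$, and project from $Y\setminus W$. The quotient has dimension between $3d$ and $5d$. The image of $x_T$ is a fixed arc of length $k+2d$. The image of $x_X$ is an exchangeable tuple of length at least $d$ which extends it. Theorem \ref{thm:list}, with parameter $1/L$, gives a set $\mL$ depending only on $x_1,\dots,x_{n-1}$ and $W_1$. It contains $\pi_{Y\setminus W}x$ with probability at least $1-1/L$, and
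\[ |\mL|\le q^{1+5d/(k-3d)+1/L}\le q^{1+\eta/3}. \]
Hence $\Pr(x\in\Psi(\mL))\ge c_1/2$.

On the other hand, given $x_1,\dots,x_{n-1}$, the point $x$ is independent of $\Psi(\mL)$ and is uniform among the points extending $(x_1,\dots,x_{n-1})$. The reciprocal of the number of these points has expectation at most $a(k,n-1)/a(k,n)$. By \eqref{eq:contra},
\[ \Pr(x\in\Psi(\mL))\le q^{1+\eta/3}\,\frac{a(k,n-1)}{a(k,n)}\le q^{-2\eta/3}. \]
Since $c_1$ depends only on $\eta$, this is a contradiction for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $C=6C_0+9$. For $n\le q+1$, the left side of \eqref{eq:trivial} is at least $(q-1)^{n-1}((q-2)/e)^{n-3}$, which gives the lower bound.

For the upper bound fix $0<\eta<1$. We produce a sequence of pairs $(k',m)$, starting from $(k,n)$. As long as $m>n/L$, Proposition \ref{prop:sharp} and \eqref{eq:arcs} give $1\le v\le m^{1/3}$ with
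\[ \gamma(k',m)\le q^{(2+\eta)v}\gamma(k',m-v). \]
We then pass to the pair $(\min\{k',m-v-k'\},\,m-v)$, using duality if necessary. Every length that occurs is at least $n/(2L)$. Whenever the dimension changes, its new value is at least $m/2-v\ge L$. So every pair that occurs is admissible. The last pair has length at most $n/L$, and we apply Proposition \ref{prop:first} to it. This gives
\[ \gamma(k,n)\le q^{(2+\eta)n+4n/L}. \]
Since $\eta$ was arbitrary, the upper bound follows.

Finally, if $k\le n/L^2$, Proposition \ref{prop:first} gives $\gamma(k,n)\le q^{2n}e^{o(n)}$. If $n=o(q)$, then $\gamma_{GRS}(k,n)\ge(q-n)^{2n-4}=q^{2n}e^{-o(n)}$. This proves the last assertion.
\end{proof}

\section{Conclusion}

For codes of a fixed rate, $\log_q\gamma(k,n)$ is asymptotic to $k(n-k)$ when $q\ge2\binom{n-1}{k-1}$, by \eqref{eq:large}. We have shown that it is asymptotic to $2n$ when $n-1\le q\le\exp(n^c)$. The main tools are a supersaturation theorem with polynomial dependence on the dimension (Theorem \ref{thm:samples}) and its transfer to extensions of a fixed arc (Theorem \ref{thm:list}).

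Two questions remain open. The first is the behaviour of $\gamma(k,n)$ for $q$ between $\exp(n^c)$ and $\binom nk$. We made no attempt to optimize $c$, but the loss of powers of $\log q$ prevents our method from reaching fields of size $e^{o(n)}$. The second concerns structure. Theorem \ref{main} says that an MDS code over a small field can be specified by $(2+o(1))n$ field elements, as a generalized Reed--Solomon code is by its evaluation points and multipliers. It does not say that most of these codes are generalized Reed--Solomon, or that they have an algebraic description at all.

\end{document}
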